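\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\eemb}{\preccurlyeq}
\newcommand{\biemb}{\approx}
\newcommand{\elbe}{\approxeq}
\DeclareMathOperator{\DgSp}{DgSp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Elementary embeddability is analytic complete]{A short proof that elementary embeddability on graphs is analytic complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

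\begin{document}

\begin{abstract}
We give a short proof of Rossegger's theorem that elementary embeddability on countable graphs is a complete analytic quasi-order. The reduction goes directly from graphs to graphs: it attaches one two-way infinite path to each ordered pair of distinct vertices. The same construction gives the completeness theorem for computable graphs and shows that the jump preimage of the bi-embeddability spectrum of an automorphically non-trivial graph is an elementary bi-embeddability spectrum.
\end{abstract}
\maketitle

\section{Introduction}

Borel reducibility, introduced for countable structures by Friedman and Stanley~\cite{FS}, compares the difficulty of classification problems. Louveau and Rosendal~\cite{LR} proved that every analytic quasi-order is Borel reducible to embeddability on graphs, and Fokina and Friedman~\cite{FF} transferred this result to computable structures. A second measure of complexity is the degree spectrum of Knight~\cite{Kn}, which records the Turing degrees occurring in an isomorphism class. Its analogues for bi-embeddability and elementary bi-embeddability were studied in~\cite{FRS} and~\cite{Ro18}.

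Rossegger~\cite{Ro} connected these two subjects by proving the three theorems below. The purpose of this article is to give a simpler proof of all three.

\begin{theorem}\label{thm:borel}
Every analytic quasi-order is Borel reducible to elementary embeddability on graphs, and every analytic equivalence relation is Borel reducible to elementary bi-embeddability on graphs. Both relations are analytic, and hence complete.
\end{theorem}

\begin{theorem}\label{thm:comp}
On computable graphs, and under computable reducibility, elementary embeddability is complete among the $\Sigma^1_1$ quasi-orders and elementary bi-embeddability is complete among the $\Sigma^1_1$ equivalence relations.
\end{theorem}

\begin{theorem}\label{thm:spectra}
To each automorphically non-trivial graph $\G$ one can associate a graph $\hat\G$ with
\[ \DgSp_{\elbe}(\hat\G)=\{X : X'\in\DgSp_{\biemb}(\G)\}. \]
\end{theorem}

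The proof in~\cite{Ro} uses two reductions. The first replaces edges and non-edges by two minimal models of a theory of Shelah in an infinite language. The second codes the resulting structures back into graphs. Each is verified with Ehrenfeucht--Fra\"iss\'e games, and computable functors are then used to carry degree spectra through the second. Paolini and Shelah~\cite{PS} later obtained the analogue of Theorem~\ref{thm:borel} for torsion-free abelian groups, building on their proof that this class is Borel complete.

We use a single reduction, in which each pair of vertices carries a path that spells a two-way infinite binary word. The left half of the word is constant and tells whether the pair is an edge. The right half contains every finite word, and this hides the left half from first-order logic. One short back-and-forth argument then shows that embeddings become elementary. Shelah's theory, the infinite language, the second reduction and the functors are not needed. As in~\cite{Ro} and~\cite{PS}, the starting point is the theorem of Louveau and Rosendal.

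Several ideas come from earlier work. We keep Rossegger's plan of representing edges and non-edges by elementarily equivalent minimal structures, here two marked paths. Jump inversion by pairs of structures goes back to~\cite{AK,GHKMMS}. A set with $\Z$-chains over each pair of its elements is the example with which Marker and Miller~\cite[Section~2]{MM} illustrate Shelah's ENI-DOP; they code edges by adding chains. Our marking is a generic predicate in the spirit of Chatzidakis and Pillay~\cite{CP}. No results of these papers are assumed.

Section~\ref{sec:background} fixes notation and states the facts we quote. We prove Theorems~\ref{thm:borel} and~\ref{thm:comp} in Section~\ref{sec:complete}, and Theorem~\ref{thm:spectra} in Section~\ref{sec:spectra}.

\section{Background}\label{sec:background}

A \emph{graph} $\G$ is a countably infinite set $G$ with an irreflexive binary relation, whose characteristic function we denote by $E^\G$. The relation need not be symmetric. All graphs we construct are symmetric, so the theorems hold for directed and undirected graphs alike. Subgraphs are always induced. A \emph{ray} is a one-way infinite path without repeated vertices.

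We write $\G\emb\HH$ if there is an embedding of $\G$ into $\HH$, and $\G\eemb\HH$ if there is an elementary one. The associated equivalence relations are $\biemb$ and $\elbe$. The graphs with universe $\omega$ form a closed subspace of $2^{\omega\times\omega}$, and a \emph{copy} of a graph is an isomorphic graph in this space. For an equivalence relation $\sim$ on graphs,
\[ \DgSp_\sim(\G)=\{X\subseteq\omega : X\equiv_T\HH \text{ for some $\HH\sim\G$ with universe $\omega$}\}. \]

A \emph{reduction} of a binary relation $R$ to a binary relation $S$ is a map $f$ such that $xRy\Leftrightarrow f(x)Sf(y)$. A quasi-order or equivalence relation is \emph{complete} in a class if it belongs to the class and every member of the class reduces to it. On Polish spaces reductions are required to be Borel. On $\omega$ they are required to be computable, and computable graphs are represented by their indices.

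\begin{fact}[Louveau and Rosendal~\cite{LR}]\label{fact:LR}
Every analytic quasi-order on a Polish space is Borel reducible to embeddability on undirected graphs with universe $\omega$.
\end{fact}

Apart from textbook model theory, this is all that Theorem~\ref{thm:borel} requires. Theorem~\ref{thm:comp} uses the effective version, whose proof is recalled in Remark~\ref{rem:FF}.

\begin{fact}[cf.~\cite{FF,FFHKMM}]\label{fact:FF}
For every $\Sigma^1_1$ quasi-order $R$ on $\omega$ there is a uniformly computable sequence of undirected graphs $(\G_m)_{m\in\omega}$ such that $mRn\Leftrightarrow\G_m\emb\G_n$.
\end{fact}

A graph is \emph{automorphically trivial} if, for some finite set of vertices, all permutations fixing that set pointwise are automorphisms. Theorem~\ref{thm:spectra} uses the following.

\begin{fact}[Knight~\cite{Kn}]\label{fact:Kn}
If $X$ computes a copy of an automorphically non-trivial graph, then $X$ is Turing equivalent to a copy of that graph.
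\end{fact}

\section{Elementary embeddability is analytic complete}\label{sec:complete}

We first define the reduction and explain how to decode it. We then determine the elementary substructures of the graphs it produces.

\subsection{The reduction from $\emb$ to $\eemb$}

Let $w=0\,1\,00\,01\,10\,11\,000\ldots$ be the concatenation of all finite binary words. Every finite word occurs infinitely often in $w$. Define $\alpha_0,\alpha_1\in 2^{\Z}$ by
\[ \alpha_0=\ldots000\,w,\qquad \alpha_1=\ldots111\,w, \]
where $w$ starts at position $0$.

\begin{definition}\label{def:hat}
Let $\G$ be a graph. The vertices of the undirected graph $\hat\G$ are the elements of $G$, called \emph{base vertices}, and the triples $(u,v,n)$ with $u\neq v$ in $G$ and $n\in\Z$. A triple $(u,v,n)$ is \emph{marked} if $\alpha_{E^\G(u,v)}(n)=1$. Join $(u,v,n)$ to $(u,v,n+1)$, to $u$, and, if it is marked, to $v$. There are no other edges.
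\end{definition}

We call the path $L_{uv}=\{(u,v,n):n\in\Z\}$ a \emph{line}; see Figure~\ref{fig:line}.

\begin{figure}[ht]
\begin{tikzpicture}[x=0.75cm,y=1cm]
  \coordinate (u) at (1,1.2);
  \coordinate (v) at (1,-1.2);
  \foreach \n in {-4,...,6} {\draw[gray] (u) -- (\n,0);}
  \foreach \n in {-4,-3,-2,-1,1,5,6} {\draw (v) -- (\n,0);}
  \draw[thick] (-4.6,0) -- (6.6,0);
  \foreach \n in {0,2,3,4} {\draw[fill=white] (\n,0) circle (2.2pt);}
  \foreach \n in {-4,-3,-2,-1,1,5,6} {\fill (\n,0) circle (2.2pt);}
  \node[draw,circle,fill=white,inner sep=2pt] at (u) {$u$};
  \node[draw,circle,fill=white,inner sep=2pt] at (v) {$v$};
  \node at (-5.1,0) {$\cdots$};
  \node at (7.1,0) {$\cdots$};
\end{tikzpicture}
\caption{The line $L_{uv}$ when $E^\G(u,v)=1$. Marked vertices are black.}\label{fig:line}
\end{figure}

Three observations allow us to read $\G$ off $\hat\G$. Let $u\ne v$ be base vertices.
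\begin{enumerate}
\item[(D1)] \emph{The base vertices are those of degree at least $5$, and the lines are the connected components of the rest.} Indeed, base vertices have infinite degree and triples have degree $3$ or $4$.
\item[(D2)] \emph{Let $\theta(u,v,x,y)$ say that $u,x,y$ form a triangle and $v$ is adjacent to $x$ but not to $y$. Then $\theta$ has a solution $x,y$, and every solution lies in $L_{uv}$.} A marked vertex of $L_{uv}$ followed by an unmarked one is a solution. In any solution, $x$ and $y$ are adjacent neighbors of $u$, so they lie on one line. As $x$ is adjacent to $u$ and $v$, this line is $L_{uv}$ or $L_{vu}$. As $y$ is not adjacent to $v$, it is not $L_{vu}$.
\item[(D3)] \emph{For $i\in\{0,1\}$, we have $E^\G(u,v)=i$ if and only if $L_{uv}$ contains a ray all of whose vertices $x$ satisfy $E^{\hat\G}(x,v)=i$.} This holds because $w$ is not eventually constant.
\end{enumerate}
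These descriptions refer only to adjacency. Hence every isomorphism $\hat\G\to\hat\HH$ restricts to an isomorphism $\G\to\HH$.

\subsection{Elementary substructures correspond to subgraphs}

\begin{lemma}\label{lem:up}
If $\G$ is an infinite subgraph of $\HH$, then $\hat\G$ is an elementary substructure of $\hat\HH$.
\end{lemma}

\begin{proof}
Let $\G^+$ be the structure on the vertex set of $\hat\G$ with predicates $B$ for the base vertices and $C$ for the marked triples, and with unary functions
\[ s^{\pm1}(u,v,n)=(u,v,n\pm1),\qquad p(u,v,n)=u,\qquad q(u,v,n)=v, \]
all extended by the identity on $B$. Then $\G^+$ is a substructure of $\HH^+$, and one formula defines the adjacency of $\hat\G$ in $\G^+$ and that of $\hat\HH$ in $\HH^+$. So it suffices to show that $\G^+$ is elementary in $\HH^+$.

Take $\omega$-saturated elementary extensions $\M$ of $\G^+$ and $\N$ of $\HH^+$. Both inherit the following properties, which are expressed by sets of first-order sentences.
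\begin{enumerate}
\item[(a)] $B$ is infinite, disjoint from $C$, and fixed pointwise by all four functions.
\item[(b)] Outside $B$, the map $s$ is a permutation with inverse $s^{-1}$ and no finite orbits. On each of these orbits $p$ and $q$ are constant, with distinct values in $B$.
\item[(c)] For all $u\neq v$ in $B$, $k\in\omega$ and $\sigma\colon[-k,k]\to 2$, there are infinitely many $x$ with $p(x)=u$, $q(x)=v$, and $C(s^nx)\Leftrightarrow\sigma(n)=1$ for $|n|\le k$.
\end{enumerate}
We claim that the isomorphisms $f\colon A\to A'$ between finitely generated substructures of $\M$ and $\N$ form a back-and-forth system. By symmetry it is enough to extend such an $f$ to a given $c\in M\setminus A$.

If $c\in B$, send it to any element of $B$ outside $A'$. There is one, since each generator of $A'$ contributes at most two elements of $B$.

If $c\notin B$, we may assume by the first case that $p(c),q(c)\in A$. Consider the conditions
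\[ x\notin A',\qquad p(x)=f(p(c)),\qquad q(x)=f(q(c)), \]
\[ C(s^nx)\Leftrightarrow \M\models C(s^nc)\qquad(n\in\Z). \]
They can be written as a set of formulas over the finitely many generators of $A'$, and this set is finitely satisfiable by (c). Let $d\in N$ realize it. The orbits of $c$ and $d$ are infinite and disjoint from $A$ and $A'$, respectively. So $s^nc\mapsto s^nd$ extends $f$ to an isomorphism between the substructures generated by $A\cup\{c\}$ and $A'\cup\{d\}$. This proves the claim.

Maps in a back-and-forth system preserve all formulas. Our system contains the identity on every finitely generated substructure of $\G^+$. Thus each tuple from $\G^+$ satisfies the same formulas in $\M$ and $\N$, and therefore in $\G^+$ and $\HH^+$.
\end{proof}

\begin{lemma}\label{lem:down}
Every elementary substructure $\M$ of $\hat\HH$ equals $\hat\G$ for some infinite subgraph $\G$ of $\HH$.
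\end{lemma}

\begin{proof}
Let $\G$ be the subgraph of $\HH$ on $M\cap H$. It is infinite, because $H$ is infinite and definable by (D1). If $\M$ contains a vertex of finite degree, then it contains all its neighbors. So if $\M$ meets $L_{uv}$, it contains all of $L_{uv}$ together with $u$ and $v$. Conversely, if $u\ne v$ are in $G$, then $\M$ contains a solution of $\theta(u,v,x,y)$ and so meets $L_{uv}$, by (D2). Hence $\M=\hat\G$.
\end{proof}

\begin{corollary}\label{cor:red}
For all graphs $\G$, $\HH$ and $\M$,
\begin{enumerate}
\item $\G\emb\HH$ if and only if $\hat\G\eemb\hat\HH$;
\item $\M\elbe\hat\G$ if and only if $\M\cong\hat{\mathcal K}$ for some graph $\mathcal K\biemb\G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:up} gives the forward direction of (1). If $\hat\G\eemb\hat\HH$, then by Lemma~\ref{lem:down} there is a subgraph $\mathcal K$ of $\HH$ with $\hat\G\cong\hat{\mathcal K}$, and so $\G\cong\mathcal K$. For (2), Lemma~\ref{lem:down} shows that every $\M\eemb\hat\G$ is isomorphic to some $\hat{\mathcal K}$, and by (1) we have $\hat{\mathcal K}\elbe\hat\G$ exactly when $\mathcal K\biemb\G$.
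\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:borel} and~\ref{thm:comp}]
Satisfaction is $\Delta^1_1$, so $\eemb$ and $\elbe$ are $\Sigma^1_1$, both on graphs and on indices of computable graphs. If $G=\omega$, then the vertex set of $\hat\G$ is a fixed computable set, which we identify with $\omega$, and each adjacency is decided by at most one query to $E^\G$. Thus $\G\mapsto\hat\G$ is computable, and in particular Borel. By Corollary~\ref{cor:red}(1), composing it with the reductions of Facts~\ref{fact:LR} and~\ref{fact:FF} proves the statements about quasi-orders. Finally, a reduction of an equivalence relation to $\eemb$ is, by symmetry, also a reduction to $\elbe$.
\end{proof}

\begin{remark}\label{rem:FF}
Completeness on $\omega$ is also studied under hyperarithmetic reductions, so we recall why Fact~\ref{fact:FF} holds with computable ones. The device of closing under finite chains is taken from~\cite{LR,FFHKMM}.

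Choose uniformly computable non-empty trees $S_{a,b}\subseteq\omega^{<\omega}$ such that $S_{a,b}$ has an infinite branch exactly when $aRb$. For each sequence $k=a_0,\dots,a_r=m$ with $r\geq1$, form the levelwise product of the trees $S_{a_j,a_{j+1}}$, $j<r$. Let $T_{k,m}$ be the disjoint union of these products with a new root added. By transitivity, $T_{k,m}$ has an infinite branch exactly when $kRm$. Let $\G_m$ be the graph whose $k$th component is $T_{k,m}$, with edges between parents and children, together with a $(k+3)$-cycle through its root.

If $mRn$, fix a branch of $S_{m,n}$. Appending $n$ to each sequence and using this branch as the last coordinate embeds $T_{k,m}$ into $T_{k,n}$ for every $k$, so $\G_m\emb\G_n$. Conversely, the cycles force an embedding $\G_m\emb\G_n$ to send the $m$th component into the $m$th component. The former contains a ray, since $mRm$. Hence so does the latter, and $mRn$.
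\end{remark}

\section{Degree spectra}\label{sec:spectra}

Corollary~\ref{cor:red}(2) describes the graphs that are elementarily bi-embeddable with $\hat\G$. It remains to see which sets compute them. As in~\cite{Ro}, we build each line from an approximation to the bit it codes.

\begin{lemma}\label{lem:jump}
Let $\HH$ be a graph. A set $X$ computes a copy of $\hat\HH$ if and only if $X'$ computes a copy of $\HH$.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $\M$ be an $X$-computable copy of $\hat\HH$ and let $B$ be its set of base vertices, which we identify with $H$. By (D1), $B$ is $X$-c.e. So is its complement, which consists of the vertices with a neighbor in $B$. Thus $B\le_T X$. Given $u\ne v$ in $B$, search for a solution $x_0,x_1$ of $\theta(u,v,x_0,x_1)$. It lies in $L_{uv}$ by (D2). Each vertex of $L_{uv}$ has exactly two neighbors outside $B$, so further searches list $L_{uv}$ in order as $(x_n)_{n\in\Z}$. By (D3), for $i\in\{0,1\}$,
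\[ E^\HH(u,v)=i\iff \exists\varepsilon\in\{-1,1\}\ \exists m\ \forall n\ge m\ \ E^\M(x_{\varepsilon n},v)=i. \]
So the edge relation of $\HH$ and its complement are both $\Sigma^0_2(X)$. Pulling the relation back along the increasing enumeration of $B$ gives an $X'$-computable copy of $\HH$.

$(\Leftarrow)$ Assume that $\HH\le_T X'$. By the limit lemma, $E^\HH(u,v)=\lim_t e(u,v,t)$ for an $X$-computable function $e$ with values in $\{0,1\}$. Uniformly in $u\ne v$, we use $X$ to compute a translate $\beta$ of $\alpha_{E^\HH(u,v)}$.

At the start of stage $t$, the values $\beta(n)$ with $|n|<t$ are defined. Let $i=e(u,v,t)$ and choose $k_t\in\Z$ such that
\[ \beta(n)=\alpha_i(n+k_t)\quad\text{for } |n|<t. \]
If $t>0$ and $i=e(u,v,t-1)$, keep $k_t=k_{t-1}$. Otherwise search for $k_t$, which exists because every finite word occurs in $\alpha_i$. Now use the displayed equation to define $\beta(t)$ and $\beta(-t)$. Both $i$ and $k_t$ are eventually constant, so $\beta$ is a translate of $\alpha_{E^\HH(u,v)}$.

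Carry out Definition~\ref{def:hat} with each line marked according to its word $\beta$. The result is $X$-computable, and translating each line gives an isomorphism with $\hat\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
A subgraph of an automorphically trivial graph is automorphically trivial, as one sees by extending its permutations by the identity. So every $\HH\biemb\G$ is automorphically non-trivial. The same is true of $\hat\HH$, which has infinitely many vertices of degree $3$ and infinitely many of degree $4$. Fact~\ref{fact:Kn} therefore applies to all these graphs. Together with Corollary~\ref{cor:red}(2) and Lemma~\ref{lem:jump}, it gives
\begin{align*}
X\in\DgSp_{\elbe}(\hat\G)
&\iff X\text{ computes a copy of $\hat\HH$ for some }\HH\biemb\G\\
&\iff X'\text{ computes a copy of some }\HH\biemb\G\\
&\iff X'\in\DgSp_{\biemb}(\G).\qedhere
\end{align*}
\end{proof}

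By Lemma~\ref{lem:jump}, our reduction costs exactly one jump, as does the original one. It therefore does not settle the following problem from~\cite{Ro}.

\begin{question}[Rossegger]
Do bi-embeddability and elementary bi-embeddability give rise to the same degree spectra on graphs?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK}
C.~J. Ash and J.~F. Knight, \emph{Pairs of recursive structures}, Ann. Pure Appl. Logic \textbf{46} (1990), 211--234.

\bibitem{CP}
Z.~Chatzidakis and A.~Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic \textbf{95} (1998), 71--92.

\bibitem{FF}
E.~B. Fokina and S.-D. Friedman, \emph{Equivalence relations on classes of computable structures}, CiE 2009, Lecture Notes in Comput. Sci. 5635, Springer, 2009, 198--207.

\bibitem{FFHKMM}
E.~B. Fokina, S.-D. Friedman, V.~Harizanov, J.~F. Knight, C.~McCoy, and A.~Montalb\'an, \emph{Isomorphism relations on computable structures}, J. Symb. Log. \textbf{77} (2012), 122--132.

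\bibitem{FRS}
E.~Fokina, D.~Rossegger, and L.~San Mauro, \emph{Bi-embeddability spectra and bases of spectra}, Math. Log. Q. \textbf{65} (2019); arXiv:1808.05451.

\bibitem{FS}
H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symb. Log. \textbf{54} (1989), 894--914.

\bibitem{GHKMMS}
S.~Goncharov, V.~Harizanov, J.~Knight, C.~McCoy, R.~Miller, and R.~Solomon, \emph{Enumerations in computable structure theory}, Ann. Pure Appl. Logic \textbf{136} (2005), 219--246.

\bibitem{Kn}
J.~F. Knight, \emph{Degrees coded in jumps of orderings}, J. Symb. Log. \textbf{51} (1986), 1034--1042.

\bibitem{LR}
A.~Louveau and C.~Rosendal, \emph{Complete analytic equivalence relations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4839--4866.

\bibitem{MM}
D.~Marker and R.~Miller, \emph{Turing degree spectra of differentially closed fields}, J. Symb. Log. \textbf{82} (2017); arXiv:1406.3637.

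\bibitem{PS}
G.~Paolini and S.~Shelah, \emph{Torsion-free abelian groups are faithfully Borel complete and pure embeddability is a complete analytic quasi-order}, arXiv:2312.04162.

\bibitem{Ro18}
D.~Rossegger, \emph{Elementary bi-embeddability spectra of structures}, CiE 2018, Lecture Notes in Comput. Sci. 10936, Springer, 2018.

\bibitem{Ro}
D.~Rossegger, \emph{Degree spectra of analytic complete equivalence relations}, J. Symb. Log. \textbf{87} (2022); arXiv:2010.00755.

\end{thebibliography}
\end{document}
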